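\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\titleformat{\section}[block]{}{\thesection.}{1ex}{\centering}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{1ex}{}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\mf}{\mathit{mf}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sR}{{}^*\!R}

\title{Morita Frobenius numbers of blocks\\ of quasi-simple groups via centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
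\maketitle

\begin{quote}
ABSTRACT. We give a short proof of Farrell's theorem on the Morita Frobenius numbers of blocks of covering groups of alternating groups, of groups of Lie type in defining characteristic, and of unipotent blocks in non-defining characteristic. The proof rests on the fact that Galois conjugation commutes with the Brauer homomorphism. It uses no parametrisation of the blocks of these groups and no computer calculation.
\end{quote}

\section{INTRODUCTION}

Fix a prime $\ell$ and put $k=\overline{\mathbb F}_\ell$. Given a finite dimensional $k$-algebra $A$, write $A^{(\ell^a)}$ for the ring $A$ made into a $k$-algebra by letting $\lambda\in k$ act as $\lambda^{1/\ell^a}$. The smallest $a\geq1$ for which these two algebras have $k$-linearly equivalent module categories is the \emph{Morita Frobenius number} $\mf(A)$. For a block $b$ of a finite group $G$ we put $\mf(b)=\mf(kGb)$.

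These numbers arose in Kessar's work on Donovan's conjecture \cite{K}. They can exceed $1$ for blocks \cite{BK}, and can even be arbitrarily large \cite{EL}, but for quasi-simple groups they are at most $4$ by a theorem of Farrell and Kessar \cite{FK}. The purpose of this paper is to reprove the following sharper result of Farrell. Here $e$ is the order of $q$ modulo $\ell$, or modulo $4$ if $\ell=2$. The labels of the blocks are recalled in Section~\ref{sub:E8}.

\begin{theorem}[Farrell {\cite[Theorem 1.1]{F}}]\label{main}
Let $G$ be a finite quasi-simple group, $\overline G=G/Z(G)$, and $b$ a block of $kG$. Then $\mf(b)=1$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\overline G$ is alternating.
\item $\overline G$ is of Lie type in characteristic $\ell$.
\item $\overline G$ is of Lie type in characteristic $p\neq\ell$, and $b$ dominates a unipotent block of $\overline G$ other than these blocks of $E_8(q)$, where $i=1,2$:
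\begin{itemize}
\item $b_{E_8}(\phi_1^2.E_6(q),E_6[\theta^i])$, when $\ell=2$ and $e=1$;
\item $b_{E_8}(\phi_2^2.{}^2E_6(q),{}^2E_6[\theta^i])$, when $\ell\equiv2$ mod $3$ and $e=2$.
\end{itemize}
\end{enumerate}
The blocks left out in (c) satisfy $\mf(b)\leq2$.
\end{theorem}

In \cite[Theorem 1.1]{F} the last condition $e=2$ is misprinted as ``$q\equiv2$ modulo $\ell$''. We follow \cite[Theorem 5.5]{F}, where this part of the result is proved. As there, the exact value for the excluded blocks is left open.

The proof in \cite{F} starts from a description of the blocks in each family of groups. It uses spin characters and spin blocks, the classification of blocks in defining characteristic, and Enguehard's classification of unipotent blocks \cite{E} with a table of $e$-cuspidal pairs. The Suzuki and Ree groups are treated separately, and the exceptional covers by computer. We replace these ingredients by two observations. First, $\mf(b)=1$ as soon as every $\ell$-regular element $g$ centralising a defect group is sent to $g^\ell$ by some automorphism. This gives (a) and (b). Second, if a unipotent block is moved by Galois conjugation, then the centraliser of each element of its defect group has an irrational unipotent character. So few centralisers have one that the defect groups can be read off, and this gives (c).

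Several ideas are taken from \cite{F}: the use of automorphisms, in particular of the field automorphism in (b); the use of character fields and of cyclic and tame blocks in (c); and the final appeal to the Schur multiplier of a dihedral group. The passage of unipotent blocks to centralisers is due to Brou\'e and Michel \cite{BM}, the identification of block labels follows an argument of Cabanes (see \cite[Proposition 3]{E} and \cite[Section 2]{KM}), and the equivalence in Proposition~\ref{split} is a case of a theorem of Puig \cite{P}. We include short proofs of the cases we need. The $2$-blocks of the simply connected group $E_7(q)$ which are taken to be dihedral in \cite{F} have in fact generalised quaternion defect groups. By the recent work \cite{EEKLS}, which relies on the classification of finite simple groups, all blocks with such defect groups have Morita Frobenius number $1$. We do not need this, since our blocks have three simple modules.

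Section~\ref{sec:general} contains the criterion behind (a) and (b), which is applied in Sections~\ref{sec:alt} and~\ref{sec:def}. Unipotent blocks occupy Section~\ref{sec:unip} and exceptional covers Section~\ref{sec:exc}. The pieces are assembled in Section~\ref{sec:proof}.

\section{GENERAL RESULTS ON GALOIS CONJUGATE BLOCKS}\label{sec:general}

\subsection{Notation and known results.}\label{sub:notation}
Let $G$ be a finite group. Blocks are primitive idempotents of $Z(kG)$; see \cite{L,NT} for the general theory. For an $\ell$-subgroup $Q$, the Brauer homomorphism $\Br_Q\colon(kG)^Q\to kC_G(Q)$ is truncation to $C_G(Q)$, and $\Br_x$ means $\Br_{\langle x\rangle}$. Recall that $\Br_Q(b)\neq0$ exactly when $Q$ lies in a defect group of $b$, and that each block $f$ of $C_G(Q)$ satisfies $\Br_Q(b)f=f$ for exactly one block $b$ of $G$.

If $b$ dominates a block $\bar b$ of $G/Z$, where $Z\leq Z(G)$, then $\bar b$ is the image of $b$. Its defect groups are the images of those of $b$, and the two blocks have the same simple modules. Their algebras are isomorphic if $Z$ is an $\ell'$-group \cite[Ch.~5, \S8]{NT}.

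Let $\sigma$ be the ring automorphism of $kG$ which raises each coefficient to its $\ell$-th power. It commutes with Brauer homomorphisms and with the maps induced by group homomorphisms. It is also a $k$-algebra isomorphism $(kGb)^{(\ell)}\to kG\sigma(b)$, so $\sigma^a(b)=b$ implies $\mf(b)\leq a$. We call $b$ \emph{stable} if $\sigma(b)=b$, and \emph{unstable} otherwise.

Let $\hat\sigma$ be the automorphism of the maximal cyclotomic field which fixes the roots of unity of $\ell$-power order and raises those of order prime to $\ell$ to their $\ell$-th power. It induces the Frobenius map on residue fields above $\ell$. The coefficient $b_g$ of $g$ in $b$ is the reduction of $|G|^{-1}\sum_{\chi\in\Irr(b)}\chi(1)\chi(g^{-1})$, and it is zero unless $g$ is $\ell$-regular. Hence
\begin{equation}\label{galois}
\Irr(\sigma(b))=\hat\sigma(\Irr(b)),\qquad\text{and}\qquad (b_g)^\ell=b_{g^\ell}\quad\text{for $\ell$-regular }g.
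\end{equation}
In particular, an unstable block contains no character fixed by $\hat\sigma$.

\begin{proposition}\label{small}
Let $b$ have defect group $D$. Then $\mf(b)=1$ if $D$ is central or cyclic. The same holds if $D$ is dihedral (possibly of order $4$) or generalised quaternion, and $b$ has three simple modules.
\end{proposition}

\begin{proof}
If $D$ is central the basic algebra is $kD$, and if $D$ is cyclic it is a Brauer tree algebra \cite{L}. In the remaining cases it is one of Erdmann's algebras $D(3\mathcal A)_1$, $D(3\mathcal B)_1$, $D(3\mathcal K)$, $Q(3\mathcal A)_2$, $Q(3\mathcal B)$, $Q(3\mathcal K)$, whose relations contain no scalar parameters \cite{Erd}. All these algebras are defined over $\mathbb F_\ell$, and so are isomorphic to their twists.
\end{proof}

\subsection{A criterion.}
In the next lemma the automorphism may depend on $g$, and $Q=1$ is allowed.

\begin{lemma}\label{crit}
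Let $Q$ be a subgroup of a defect group of $b$. If each $\ell$-regular $g\in C_G(Q)$ is mapped to $g^\ell$ by some automorphism of $G$, then $\mf(b)=1$.
\end{lemma}

\begin{proof}
Let $a$ be the sum of the blocks in the $\operatorname{Aut}(G)$-orbit of $b$. For $\ell$-regular $g\in C_G(Q)$ we have $(a_g)^\ell=a_{g^\ell}=a_g$ by \eqref{galois} and the hypothesis. Thus $\Br_Q(\sigma(a))=\Br_Q(a)$, and
\[\Br_Q(\sigma(a)b)=\Br_Q(ab)=\Br_Q(b)\neq0.\]
So $b=\sigma(\varphi(b))$ for some automorphism $\varphi$, and $kGb\cong(kG\varphi(b))^{(\ell)}\cong(kGb)^{(\ell)}$.
\end{proof}

We shall use that factoring out a central $\ell$-subgroup induces a bijection on $\ell$-regular conjugacy classes, compatible with automorphisms and with $g\mapsto g^\ell$.

\section{THE ALTERNATING GROUPS}\label{sec:alt}

By Schur \cite{S}, the multiplier of $A_n$, $n\geq5$, is cyclic of order $2$, or of order $6$ if $n=6,7$. The action of $S_n$ therefore lifts to every covering group. The double cover $2.A_n$, with centre $\langle z\rangle$, lies in a group $2.S_n$ in which lifts of disjoint odd permutations have commutator $z$.

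\begin{theorem}\label{alt}
If $G$ is quasi-simple with $G/Z(G)\cong A_n$, then $\mf(b)=1$ for every block $b$ of $G$.
\end{theorem}

\begin{proof}
Write $\bar g$ for the image of $g$ in $A_n$. Let $g\in 2.A_n$ be $\ell$-regular. As $\bar g^\ell$ and $\bar g$ have the same cycle type, $g^\ell$ is conjugate in $2.S_n$ to $g$ or to $zg$. If $\bar g$ has odd order, then $g$ and $zg$ have different orders, so $g^\ell$ is conjugate to $g$. Otherwise $\bar g$ is the product of a cycle of even length and an odd permutation disjoint from it, and a lift of that cycle conjugates $g$ to $zg$. So in both cases $g^\ell$ is $S_n$-conjugate to $g$. Lemma~\ref{crit} with $Q=1$ now applies if $3\nmid|Z(G)|$, and also if $\ell=3$.

There remains the case where $n\in\{6,7\}$, $\ell\neq3$, and $Z(G)$ has a subgroup $Z_3$ of order $3$. Let $P$ be the Sylow $3$-subgroup above $\langle(123),(456)\rangle$. Since $G$ is perfect, $Z_3\leq[P,P]$ by transfer, so the commutator of lifts of $(123)$ and $(456)$ generates $Z_3$. It follows that $(12)$ inverts $Z(G)$, and that the three lifts of $(123)$ in $P$ are conjugate. Hence all elements of odd order above $3$-cycles are conjugate in $G$.

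By Proposition~\ref{small} we may assume that a defect group $D$ is not central. Let $g\in C_G(D)$ be $\ell$-regular. Then $\bar g$ commutes with an element of order $\ell$ in $A_n$, so either $\bar g=1$, or $\ell=2$ and $\bar g$ is a $3$-cycle. In the first case $g^\ell=g^{\pm1}$ is $S_n$-conjugate to $g$. In the second $g^2$ is $G$-conjugate to $g$. Apply Lemma~\ref{crit} with $Q=D$.
\end{proof}

\section{GROUPS OF LIE TYPE IN DEFINING CHARACTERISTIC}\label{sec:def}

Let $\bG$ be a simple simply connected algebraic group in characteristic $\ell$, with a Steinberg endomorphism $F$. We take $F$ in standard form \cite[Theorem 2.2.3]{GLS}. It then commutes with the endomorphism $F_\ell\colon x_\alpha(t)\mapsto x_\alpha(t^\ell)$, which thus induces an automorphism of $\bG^F$. Centralisers of semisimple elements of $\bG$ are connected \cite[Theorem 14.16]{MT}. By Lang's theorem, semisimple elements of $\bG^F$ which are conjugate in $\bG$ are therefore conjugate in $\bG^F$.

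\begin{theorem}\label{defining}
Let $\delta$ be an inner or diagonal automorphism of $\bG^F$. Then $\delta F_\ell(g)$ is $\bG^F$-conjugate to $g^\ell$ for every $\ell$-regular $g\in\bG^F$. Consequently $\mf(b)=1$ for every block $b$ of $[\bG^F,\bG^F]$.
\end{theorem}

\begin{proof}
The element $g$ is semisimple, so it is $\bG$-conjugate to an element $t$ of the standard maximal torus, and $F_\ell(t)=t^\ell$. Since $\delta$ is conjugation by an element of $\bG$, the elements $\delta F_\ell(g)$ and $g^\ell$ are conjugate in $\bG$, hence in $\bG^F$. Now apply Lemma~\ref{crit} with $Q=1$.
\end{proof}

\section{UNIPOTENT BLOCKS IN NON-DEFINING CHARACTERISTIC}\label{sec:unip}

In this section $\bH$ is a connected reductive group in characteristic $p\neq\ell$, and $F$ is any Steinberg endomorphism, so the Suzuki and Ree groups are included. We write $H$ for $\bH^F$, and likewise for other $F$-stable groups. A block is \emph{unipotent} if it contains a unipotent character.

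\subsection{Background.}
Lusztig induction and restriction are denoted by $R$ and $\sR$. Let $\theta$ be a primitive cube root of unity. We call a simple component of $\bH$ \emph{special} if it is of exceptional type or gives rise to a Suzuki group. We use four standard facts.

\begin{enumerate}[(A)]
\item If $\chi$ lies in a unipotent block of $H$ and $\bT$ is an $F$-stable maximal torus, then all constituents of $\sR_\bT^\bH\chi$ have $\ell$-power order (\cite[Th\'eor\`eme 2.2]{BM}, \cite[Theorem 2.3]{KM}).

\item Let $x\in H$ be an $\ell$-element with connected centraliser $\bC$. For a class function $\psi$ on $H$, let $d^x\psi$ be the function on $C$ which sends $g$ to $\psi(xg)$ if $g$ is $\ell$-regular, and to $0$ otherwise. Write $b\cdot\psi$ for the component of $\psi$ in a block $b$. If $\bL$ is an $F$-stable Levi subgroup of $\bH$ with $x\in Z(\bL)$, then
\[d^x(b\cdot\psi)=\Br_x(b)\cdot d^x\psi,\qquad \sR_\bL^\bC(d^x\psi)=d^x(\sR_\bL^\bH\psi).\]
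The first formula is Brauer's second main theorem. The second \cite[Theorem 21.4]{CE} follows from the character formula \cite[Proposition 12.2]{DM}, because $C^\circ_\bH(xs)=C^\circ_\bC(s)$ for $\ell$-regular semisimple $s\in C$.

\item Unipotent characters of $H$ are trivial on $Z(\bH)^F$, and are products of unipotent characters of the finite groups attached to the $F$-orbits of simple components. They are rational valued if no component is special. Each of $E_6(q)$ and ${}^2E_6(q)$ has just two irrational unipotent characters, $E_6[\theta^i]$ and ${}^2E_6[\theta^i]$ respectively ($i=1,2$). These are cuspidal and Galois conjugate, with character field $\mathbb Q(\theta)$. For each of the eight irrational unipotent characters $\chi$ of $E_7(q)$, the integer $|E_7(q)|/\chi(1)$ is divisible by $q^2-1$, $(q-1)^7$ or $(q+1)^7$, and hence by $8$ if $q$ is odd. See \cite[Proposition 5.6 and Table 1]{G} and \cite[Chapter 13]{C}.

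\item Suppose that $[\bH,\bH]$ is simple. Let $\bC\neq\bH$ be the connected centraliser of a subgroup of $H$ lying in a torus, and suppose that $\bC$ has a special component. By the list of closed subsystems of root systems \cite[Section 13.2]{MT}, $H$ is of type ${}^2F_4$, $E_7$ or $E_8$. If $\bH$ is simple and simply connected, the possibilities are as follows (see \cite{Sh} for the first).
\begin{itemize}
\item ${}^2F_4$: $\bC$ is a Levi subgroup of type $B_2$, and $Z(\bC)^F$ is cyclic.
\item $E_7$: $\bC$ is a Levi subgroup of type $E_6$, and $Z(\bC)$ is a torus of dimension $1$.
\item $E_8$: $\bC$ has type $E_7A_1$ or $E_6A_2$, with centre of order $2$ or $3$ respectively; or it is a Levi subgroup of type $E_7$, $E_6A_1$ or $E_6$, with centre a torus of dimension $1$, $1$ or $2$ respectively.
\end{itemize}
\end{enumerate}

By \eqref{galois} and (C), a group with an unstable unipotent block has a special component.

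\subsection{Passing to centralisers.}
From now on $[\bH,\bH]$ is simply connected. This property passes to Levi subgroups, and it makes centralisers of semisimple elements connected.

\begin{lemma}\label{descent}
Let $b$ be an unstable unipotent block of $H$, let $x$ lie in a defect group $D$ of $b$, and put $\bC=C_\bH(x)$. Every block $c$ occurring in $\Br_x(b)$ is unstable and unipotent, and $\sigma(c)$ does not occur in $\Br_x(b)$. At least one such $c$ has a defect group containing $C_D(x)$.
\end{lemma}

\begin{proof}
The idempotents $\Br_x(b)$ and $\sigma(\Br_x(b))=\Br_x(\sigma(b))$ are orthogonal, which gives the assertions about $\sigma$. The last assertion holds because $\Br_{C_D(x)}(\Br_x(b))=\Br_{C_D(x)}(b)\neq0$.

It remains to see that $c$ is unipotent (compare \cite[Th\'eor\`eme 3.2]{BM}). Let $\rho$ be the $c$-component of the regular character of $C$. It vanishes on $\ell$-singular elements, so $\rho=d^x\psi$ for some class function $\psi$ on $H$. By (B) we may assume that $\psi=b\cdot\psi$. For an $F$-stable maximal torus $\bT$ of $\bC$, the function $\sR_\bT^\bC\rho=d^x(\sR_\bT^\bH\psi)$ is then, by (A), constant on the $\ell$-regular elements of $T$ and zero elsewhere. It is non-zero for some $\bT$, since the regular character of $C$ is a linear combination of Deligne--Lusztig characters and is not orthogonal to $\rho$. For this torus $\langle\rho,R_\bT^\bC1\rangle=\langle\sR_\bT^\bC\rho,1\rangle\neq0$.
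\end{proof}

\begin{corollary}\label{central}
If $[\bH,\bH]$ is simple and $H$ is not of type ${}^2F_4$, $E_7$ or $E_8$, then every unstable unipotent block of $H$ has the central defect group $Z(\bH)^F_\ell$.
\end{corollary}

\begin{proof}
A non-central element of a defect group would have a centraliser with a special component, contrary to (D).
\end{proof}

\begin{theorem}\label{E7}
Let $\bG$ be simple and simply connected, with $G$ of type ${}^2F_4$ or $E_7$. Let $b$ be an unstable unipotent block of $G$ with defect group $D$. Then either $D$ is cyclic, or $G$ is of type $E_7$, $D$ is generalised quaternion and $b$ has three simple modules.
\end{theorem}

\begin{proof}
Let $x\in D$ be non-central in $\bG$ and put $\bC=C_\bG(x)$. By Lemma~\ref{descent}, $\bC$ is as in (D). By the same lemma and Corollary~\ref{central}, $C_D(x)$ lies in the cyclic group $Z(\bC)^F$. As $|Z(\bG)|\leq2$, all abelian subgroups of $D$ are cyclic. So $D$ is cyclic or generalised quaternion.

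In the latter case $\ell=2$, so $p$ is odd and the type is $E_7$. By Olsson's results \cite{O}, $b$ has three simple modules if the pairs $(x,c)$, with $x$ of order $4$ and $c$ a block occurring in $\Br_x(b)$, form a single $G$-class. Such an $x$ is one of the two elements of order $4$ in the centre of a Levi subgroup $\bC$ of type $E_6$. These Levi subgroups are conjugate in $\bG$, and so are $x$ and $x^{-1}$, since the Weyl group contains $-1$. Thus the elements $x$ form one class in $\bG$, hence in $G$. By (C), $C$ has at most two unstable unipotent blocks, and $\sigma$ interchanges them. So $x$ determines $c$, by Lemma~\ref{descent}.
\end{proof}

\subsection{The groups $E_8(q)$.}\label{sub:E8}
Let $G=\bG^F=E_8(q)$. We write $\phi_1^2.E_6(q)$ and $\phi_2^2.{}^2E_6(q)$ for the Levi subgroups of type $E_6$ on whose centre $F$ acts as $s\mapsto s^q$ and $s\mapsto s^{-q}$ respectively. The symbol $b_{E_8}(\bL,\lambda)$ denotes the block containing the constituents of $R_\bL^\bG\lambda$. Throughout this subsection, $b$ is an unstable unipotent block of $G$ with non-cyclic defect groups.

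\begin{lemma}\label{ranktwo}
Some defect group of $b$ has a non-cyclic abelian subgroup $A=\langle x,y\rangle$, where $x$ has order $\ell$ if $\ell$ is odd and order $4$ if $\ell=2$.
\end{lemma}

\begin{proof}
For odd $\ell$, every non-cyclic $\ell$-group contains $C_\ell\times C_\ell$. Let $\ell=2$, let $t$ be an involution in a defect group, and let $c$ be a block occurring in $\Br_t(b)$. A defect group $P$ of $c$ lies in one of $b$. Involutions of $\bG$ have centralisers of type $D_8$ or $E_7A_1$, and Lemma~\ref{descent} rules out $D_8$. So $C_G(t)$ has commuting normal subgroups $H_1=E_7(q)_{\rm sc}$ and $H_2=SL_2(q)$, which meet in $\langle t\rangle$.

A unipotent character in $c$ is irrational. It therefore lies over unipotent characters $\chi_i$ of $H_i$, with $\chi_1$ irrational and $\chi_2$ of degree $1$ or $q$. As $P\cap H_i$ is a defect group of a block covered by $c$, its order is at least $|H_i|_2/\chi_i(1)_2$. Hence $P\cap H_2$ is a Sylow $2$-subgroup of $SL_2(q)$, and $|P\cap H_1|\geq8$ by (C). Choose $x\in P\cap H_2$ of order $4$ and $y\in(P\cap H_1)\setminus\langle t\rangle$. They commute, and neither is a power of the other.
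\end{proof}

\begin{proposition}\label{E8}
We have $\ell\equiv2$ mod $3$ and $\sigma^2(b)=b$. Moreover $b=b_{E_8}(\bL,\lambda)$, where either $e=1$ and $(\bL,\lambda)=(\phi_1^2.E_6(q),E_6[\theta^i])$, or $e=2$ and $(\bL,\lambda)=(\phi_2^2.{}^2E_6(q),{}^2E_6[\theta^i])$.
\end{proposition}

\begin{proof}
Take $A=\langle x,y\rangle$ as in Lemma~\ref{ranktwo} and put $\bM=C_\bG(x)$. By Lemma~\ref{descent}, some unstable unipotent block $c$ of $M$ occurs in $\Br_x(b)$ and has $y$ in a defect group. The type of $\bM$ is not $E_7A_1$, because $x^2\neq1$. It is not $E_6A_2$, because then $\ell=3$ and $\hat\sigma$ would fix all unipotent characters of $M$. So $\bM$ is a Levi subgroup by (D), and we may apply Lemma~\ref{descent} again. We obtain an unstable unipotent block $f$ of $L$, where $\bL=C_\bM(y)=C_\bG(A)$, such that
\[\Br_A(b)f=f.\]
The centre $\bS$ of $\bL$ contains the non-cyclic group $A$. By (D), $\bL$ is a Levi subgroup of type $E_6$ and $\bS$ is a torus of dimension $2$. Since $f$ is unstable, $\hat\sigma$ interchanges the two irrational unipotent characters of $L$. Thus $\ell\equiv2$ mod $3$, the block $f$ contains exactly one unipotent character $\lambda$, and $\sigma^2(f)=f$. It follows that $\sigma^2(b)=b$.

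The cocharacter lattice $Y$ of $\bS$ is the orthogonal complement of $E_6$ in the $E_8$ lattice, that is, the root lattice $A_2$. On it $F$ acts as $qw$ with $w$ an isometry. As $A$ contains all elements of order $\ell$ in $\bS$, the map $qw$ is the identity on $Y/\ell Y$. The three lines spanned by the roots of $A_2$ remain distinct modulo $\ell$, so $w$ fixes each of them and is a scalar $\varepsilon=\pm1$. From $x=F(x)=x^{\varepsilon q}$ we get $e=1$ if $\varepsilon=1$, and $e=2$ if $\varepsilon=-1$. So $(\bL,\lambda)$ is as stated.

Finally, let $\chi$ be a constituent of $R_\bL^\bG\lambda$, with multiplicity $m\neq0$, and let $b'$ be its block. The constituents of $\sR_\bL^\bG\chi$ are unipotent, hence trivial on $A$, and $\lambda$ is the only one in $f$. By (B),
\[\langle d^x\chi,R_\bL^\bM\lambda\rangle=\langle d^1(\sR_\bL^\bG\chi),\lambda\rangle=m\langle d^1\lambda,\lambda\rangle\neq0.\]
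So some constituent $\chi'$ of $R_\bL^\bM\lambda$ lies in a block $c'$ occurring in $\Br_x(b')$. The same computation for $\bM$, $y$ and $\chi'$ gives $\langle d^y\chi',\lambda\rangle\neq0$, so $f$ occurs in $\Br_y(c')$. Hence $\Br_A(b')f=f$, and $b'=b$.
\end{proof}

\begin{proposition}\label{split}
If $e=1$ and $\ell\neq2$, then $\mf(b)=1$.
\end{proposition}

\begin{proof}
Keep the notation of the last proof and put $Z=S_\ell$, the Sylow $\ell$-subgroup of $\bS^F$. Then $C_\bG(Z)=\bL$ and $\Br_Z(b)f=f$, and $f$ has defect group $Z$ by Corollary~\ref{central}. The group $E=N_G(Z,f)/L$ acts faithfully by isometries on $Y$, so it embeds in the dihedral group of order $12$. As $\ell\geq5$, it is an $\ell'$-group. Hence $(Z,f)$ is a maximal Brauer pair of $b$, with inertial quotient $E$.

A source algebra of a block contains a copy of a source algebra of its Brauer correspondent \cite[Theorem 6.15.1]{L}. The latter is a twisted group algebra $k_\alpha(Z\rtimes E)$ with $\alpha\in H^2(E,k^\times)$ \cite[Theorem 6.14.1]{L}. We show that the two have the same dimension.

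Since $e=1$, the group $\bL$ is a Levi complement in an $F$-stable parabolic subgroup $\bU\bL$. Let $j$ be a primitive idempotent of $kLf$, and put $i=|U|^{-1}\sum_{u\in U}uj$. This idempotent commutes with $Z$. As $C_U(Z)=1$, we have $\Br_Z(ib)=|U|^{-1}j\neq0$, so $ikGi$ contains a source algebra of $b$.

The block $f$ has central defect group, so it has $|Z|$ irreducible characters, and their sum $\Psi$ is the character of the projective module $kLj$. They agree with $\lambda$ on $\ell$-regular elements, in particular on unipotent elements, so they are cuspidal. The projective module $kGi$ has character $R_\bL^\bG\Psi$. The Mackey formula for Harish-Chandra induction now gives
\[\dim ikGi=\langle R_\bL^\bG\Psi,R_\bL^\bG\Psi\rangle=\sum_{w\in N_G(\bL)/L}\langle\Psi,{}^w\Psi\rangle=|E||Z|.\]
Thus $k_\alpha(Z\rtimes E)$ is a source algebra of $b$, and is Morita equivalent to $kGb$. Since $E$ has a cyclic subgroup of index at most $2$, we have $\alpha^2=1$. So $\alpha$ is represented by a cocycle with values $\pm1$, and $k_\alpha(Z\rtimes E)$ is defined over $\mathbb F_\ell$.
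\end{proof}

\section{EXCEPTIONAL COVERING GROUPS}\label{sec:exc}

Let $\overline G$ be a simple group of Lie type in characteristic $p$ which is not alternating, and let $(\bG,F)$ be the corresponding simply connected group. Let $\widehat G$ be the universal cover of $\overline G$, and $M$ the Sylow $p$-subgroup of $Z(\widehat G)$. We use the following facts from \cite[Sections 6.1 and 6.3]{GLS} and \cite{Atlas}.

We have $\widehat G/M\cong[\bG^F,\bG^F]$. The group $\bG^F$ is perfect unless it is $G_2(2)$, ${}^2G_2(3)$ or ${}^2F_4(2)$, and in these cases $\widehat G=\overline G$. The group $M$ is cyclic, except that it is $2^2$ for $Sz(8)$, $O_8^+(2)$, $U_6(2)$ and ${}^2E_6(2)$, it is $4^2$ for $L_3(4)$, and it is $3^2$ for $U_4(3)$. For the last four groups the outer diagonal automorphism group is cyclic, of order $3$, $3$, $3$, $4$ respectively, and acts faithfully on $M$.

\begin{theorem}\label{exc}
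If $\ell=p$ and $K\leq M$, then $\mf(b)=1$ for every block $b$ of $\widehat G/K$.
\end{theorem}

\begin{proof}
By Theorem~\ref{defining} we may assume that $M\neq1$. In $Sz(8)$ the centralisers of involutions are $2$-groups. So for this group either a defect group $D$ is central, or Lemma~\ref{crit} applies with $Q=D$.

For the other groups, lift automorphisms to $\widehat G$. It suffices to find a diagonal automorphism $\delta$ with $\delta F_\ell(K)=K$, for then Theorem~\ref{defining} gives the hypothesis of Lemma~\ref{crit} for $\widehat G/K$ with $Q=1$. We can take $\delta=1$ if $M$ is cyclic, and also for $O_8^+(2)$, where $F_\ell$ acts trivially.

In the last four cases the diagonal automorphisms are transitive on the subgroups of $M$ of each isomorphism type, with two exceptions. The cyclic subgroups of order $4$ in $4^2$ form two orbits, and so do the subgroups of order $3$ in $3^2$. But $F_\ell$ cannot interchange these orbits, since they correspond to the non-isomorphic covers $4_1.L_3(4)$ and $4_2.L_3(4)$, respectively $3_1.U_4(3)$ and $3_2.U_4(3)$ \cite{Atlas}. So $F_\ell(K)$ always lies in the orbit of $K$.
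\end{proof}

\section{PROOF OF THEOREM~\ref{main}}\label{sec:proof}

\begin{proof}
Theorem~\ref{alt} is part (a). Assume from now on that $\overline G$ is not alternating, and write $G=\widehat G/K$ in the notation of Section~\ref{sec:exc}. In case (b), $kGb$ is isomorphic to a block algebra of $\widehat G/(K\cap M)$, so Theorem~\ref{exc} applies.

In case (c), factoring out the $\ell'$-part of $Z(G)$ does not change $kGb$. As $M$ is a $p$-group, we may thus assume that $G$ is a central quotient of $[\bG^F,\bG^F]$.

Suppose first that $\bG^F$ is perfect, so that $b$ is dominated by a unipotent block $B$ of $\bG^F$. If $B$ is stable, so is $b$. Let $B$ be unstable. Outside type $E_8$, Corollary~\ref{central} and Theorem~\ref{E7} show that its defect groups are central or cyclic, or that they are generalised quaternion and $B$ has three simple modules. By Section~\ref{sub:notation}, $b$ then satisfies a hypothesis of Proposition~\ref{small}, so $\mf(b)=1$. In type $E_8$ we have $b=B$. If the defect groups are cyclic, Proposition~\ref{small} applies. Otherwise Propositions~\ref{E8} and~\ref{split} show that $\mf(b)\leq2$, and that $\mf(b)=1$ unless $b$ is one of the excluded blocks.

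Finally, let $\bG^F$ be $G_2(2)$, ${}^2G_2(3)$ or ${}^2F_4(2)$. Then $G=\overline G$ is its derived subgroup, and to say that $b$ is unipotent means that it is covered by a unipotent block $B$ of $\bG^F$. If $B$ is stable, it also covers $\sigma(b)$. Then $\sigma(b)$ is $\bG^F$-conjugate to $b$, and $\mf(b)=1$. If $B$ is unstable, its defect groups are cyclic by Corollary~\ref{central} and Theorem~\ref{E7}. The same then holds for $b$, and again $\mf(b)=1$.
\end{proof}

\end{document}
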